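# Continuous time quasi-crystals of arbitrary rank in spin gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** A noble gas under magnetic feedback has been observed to form a continuous time quasi-crystal (CTQC) with two incommensurate frequencies. Here we prove that the Bloch equations of that experiment, with one spin species and one feedback loop, support attracting CTQCs with any number $n$ of independent frequencies. The frequencies can be prescribed, and the only resource needed is the shape of the static field. A gain just above $n$ times the threshold $\alpha_c$ of a gradient-free maser suffices, and no smaller gain can bring $n$ modes to threshold. For sufficiently long coherence times, the field gradient can instead be kept arbitrarily close to uniform. We also bound the number of frequencies of every CTQC, near or far from threshold. When $T_1\le T_2$, the largest possible number lies between $\lceil\alpha/\alpha_c\rceil-1$ and $2\alpha/\alpha_c$. The new states grow out of small fluctuations and break time-translation symmetry through $n$ independent phases. All results are analytical.

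Spontaneous breaking of time-translation symmetry [1] is excluded in equilibrium [2], but it can occur in open systems [3,4]. A continuous time crystal then oscillates at one self-selected frequency. A CTQC oscillates at several rationally independent frequencies, and we call their number its *rank*. Huang et al. observed rank two in $^{129}$Xe gas with feedback and a linear field gradient [5], following the theory of Refs. [6,7]. Two-frequency states have also been reported in dual cells [8], under delayed feedback [9], and in models of two ensembles in a cavity [10]. A comb with many equally spaced lines still has rank at most two.

Two routes to higher rank are known. Masers containing several species or chemical shifts can oscillate on separate lines [12–14]. Shen, Hu and Wang obtained rank two from multilevel interference and outlined an extension with one atomic transition per frequency [11]. Their tori are labelled by conserved quantities and so are not attractors. To our knowledge, no earlier work establishes attracting CTQCs of arbitrary rank in a single-species gas, or determines how much feedback a given rank requires.

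Here we address both questions for the model of Ref. [5], without a rotating-wave approximation. We shape the Larmor distribution so that $n$ collective modes reach threshold together. A sum rule gives their nonlinear competition in closed form and shows that they can coexist. We then prove that the resulting motion is exactly quasi-periodic. The general tools are classical: third-order multimode laser theory [15], tori born at multiple Hopf points [16,17], Foster's reactance synthesis [18], and volume-contraction estimates [19]. The sum rule, the two field designs and the resulting rank–gain law are the contributions of this work.

## Results

The spins fill a cell $0\le\zeta\le1$ uniformly. A *field profile* is a smooth Larmor frequency $\omega(\zeta)>0$ with $\omega'(\zeta)>0$. Equivalently, it is a smooth positive density $\rho=1/\omega'$ on a band $\mathcal B=[\omega_-,\omega_+]$. With $\bar P_x=\int\rho P_x\,d\omega$ and feedback gain $\alpha$, the dynamics is

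$$
\begin{aligned}
\dot P_x&=\omega P_y+\alpha\bar P_xP_z-P_x/T_2,\\
\dot P_y&=-\omega P_x-P_y/T_2,\\
\dot P_z&=-\alpha\bar P_xP_x-(P_z-P_0)/T_1 .
\end{aligned}\tag{1}
$$

The two feedback terms have opposite signs, as a torque requires and as in Ref. [7]. The arXiv version of Ref. [5] prints them with equal signs. We assume only the physical constraint $T_2\le2T_1$, and write

$$
\Gamma=1/T_2,\qquad \Gamma_1=1/T_1,\qquad \alpha_c=2/(P_0T_2).
$$

Here $\alpha_c$ is the oscillation threshold in a homogeneous field with $\omega T_2>1$. States are square-integrable functions of $\omega$.

By a *rank-$n$ CTQC* we mean an embedded $C^1$ invariant $n$-torus of Eq. (1) with three properties:

- In suitable angles the motion is $\vartheta\mapsto\vartheta+\Omega t$, with $\Omega_1,\dots,\Omega_n$ rationally independent.
- Every nearby solution converges exponentially to a solution on the torus.
- The signal $\bar P_x$ has a spectral line at each $\Omega_j$.

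Rank one is the ordinary time crystal. A vector $\Omega$ is *Diophantine* if $|k\cdot\Omega|\ge\kappa|k|^{-\ell}$ for some $\kappa>0$, $\ell>n-1$ and all nonzero $k\in\mathbb Z^n$. Almost every vector has this property. We put $\mathcal N_j=\{\pm\Omega_1,\dots,\pm\Omega_n\}\setminus\{\Omega_j\}$.

**Theorem 1 (arbitrary rank).** *Let $n\ge1$ and let $0<\Omega_1<\dots<\Omega_n$ be Diophantine.*

*(a) Suppose that $\alpha>n\alpha_c$ and*

$$
\sum_{\nu\in\mathcal N_j}\frac1{|\Omega_j-\nu|}\le\frac{T_2}{5}\qquad\text{for every }j.\tag{2}
$$

*Then some field profile supports a rank-$n$ CTQC with exactly the frequencies $\Omega$.*

*(b) Let $\mathcal B\subset(0,\infty)$ be a band containing all $\Omega_j$ in its interior, and let $\varepsilon>0$. There is $T_*$ such that, whenever $T_2\ge T_*$, such a CTQC exists for some gain and some profile spanning $\mathcal B$ with*

$$
\max\omega'/\min\omega'<1+\varepsilon .
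$$

Condition (2) holds if the numbers $\pm\Omega_j$ are spaced by at least $10(1+\frac12+\dots+\frac1n)/T_2$. For the value $T_2=13.65$ s used in Ref. [7], five frequencies need a spacing of $0.27$ Hz. Part (b) shows that separate spectral lines are unnecessary: an arbitrarily weak ripple on a linear gradient is enough.

The gain also limits the rank.

**Theorem 2 (cost of a frequency).** *The following hold for every compactly supported Larmor distribution.*

*(a) An embedded $C^1$ invariant $n$-torus with linear motion, stable or not, has $n\le\alpha P_0\max(T_1,T_2)$.*

*(b) If the normal state $\mathbf P=P_0\hat z$ has $n$ conjugate pairs of eigenvalues with nonnegative real part, then $\alpha\ge n\alpha_c$.*

Thus the constant in Theorem 1(a) is optimal for CTQCs born at an $n$-mode threshold. More generally, the largest rank $N(\alpha)$ attainable with any profile satisfies

$$
\left\lceil\frac{\alpha}{\alpha_c}\right\rceil-1\;\le\;N(\alpha)\;\le\;2\max\!\left(1,\frac{T_1}{T_2}\right)\frac{\alpha}{\alpha_c}.\tag{3}
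$$

To explain the mechanism, write $\mathbf P=P_0(x,y,1-u)$, $w=\alpha P_0\rho$ and $b=\alpha\bar P_x=\int wx\,d\omega$. Equation (1) becomes

$$
\dot x=\omega y-\Gamma x+b-bu,\qquad \dot y=-\omega x-\Gamma y,\qquad \dot u=-\Gamma_1u+bx.\tag{4}
$$

Its linear part is a rank-one perturbation of damped precession. In $\operatorname{Re}\lambda>-\min(\Gamma,\Gamma_1)$, the spectrum therefore consists of the zeros, with multiplicity, of

$$
D(\lambda)=1-\int w\,h(\lambda)\,d\omega,\qquad h(\lambda)=\frac{p}{p^2+\omega^2},\qquad p=\lambda+\Gamma.\tag{5}
$$

For an exactly linear gradient, $w$ is a constant $w_0$ and $D=1-w_0[\arctan(\omega_+/p)-\arctan(\omega_-/p)]$. Every zero then solves the quadratic

$$
p(\omega_+-\omega_-)\cos(1/w_0)=(p^2+\omega_+\omega_-)\sin(1/w_0).
$$

So at most one oscillating mode leaves the normal state, whatever the gain. Shaping the field removes this restriction.

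We call $w$ *critical* for $\Omega$ if the only zeros of $D$ with $\operatorname{Re}\lambda\ge0$ are simple zeros at $\pm i\Omega_j$. Near such a point the mode amplitudes obey

$$
\dot z_j=\lambda_jz_j-z_j\sum_kc_{jk}|z_k|^2+O(|z|^4),\qquad b=\sum_j(z_j+\bar z_j)+O(|z|^2).\tag{6}
$$

The saturation matrix $c$ depends on the distribution only through $\Omega$ and the $n$ numbers $\beta_j=1/[\Gamma D'(i\Omega_j)]$. Let $G(v)=2\Gamma/(2\Gamma+iv)$ and $G_1(v)=\Gamma_1/(\Gamma_1+iv)$. Supplementary Note 1 shows that, for $k\ne j$,

$$
\begin{aligned}
2\Gamma_1c_{jj}&=\beta_j+[1+\beta_jG(2\Omega_j)][1+G_1(2\Omega_j)],\\
2\Gamma_1c_{jk}&=\sum_{v=\Omega_j\pm\Omega_k}\Big\{\beta_jG(v)[1+G_1(v)]+[1+\beta_jG(2\Omega_j)]G_1(v)\Big\}.
\end{aligned}\tag{7}
$$

Put $C=\operatorname{Re}c$, taken entrywise. We call a smooth positive $w$ *admissible* if it is critical and $C+C^{\mathsf T}$ is positive definite. Physically, each mode then saturates itself more than it suppresses the others.

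Notes 2 and 3 construct admissible densities for the two parts of Theorem 1. The first design concentrates the spins near the $n$ frequencies $\omega_k$ that solve

$$
\Theta(\omega_k)=(k-\tfrac12)\pi,\qquad
\Theta(\omega)=\sum_j\left[\arctan\frac{\omega-\Omega_j}{\Gamma}+\arctan\frac{\omega+\Omega_j}{\Gamma}\right],\tag{8}
$$

with weights $2/\Theta'(\omega_k)$. The second adds $n$ shallow, skewed plateaus to a uniform density. Theorem 1 then follows from the next result, which also describes symmetry breaking.

**Theorem 3 (the ordered phase).** *Let $w$ be admissible for a Diophantine $\Omega$. For $\lambda\in\mathbb C^n$ near $i\Omega$ there is a smooth family of densities $w_\lambda$, with $w_{i\Omega}=w$ and unchanged band and gain, whose leading eigenvalues are $\lambda_j,\bar\lambda_j$. Let $C(\nu)$ be the matrix $C$ of $w_{i\nu}$, and let $V$ be a sufficiently small closed ball centred at $\Omega$. Fix $s\in(0,\infty)^n$ and set $\lambda=\sigma C(\nu)s+i\nu$. As $\sigma\downarrow0$:*

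*(i) For every $\nu\in V$ there is an exponentially attracting invariant $n$-torus.*

*(ii) The fraction of $\nu\in V$ for which this torus is a rank-$n$ CTQC tends to one.*

*(iii) For some $\nu=\Omega+O(\sigma)$ its frequencies are exactly $\Omega$. On the torus, uniformly in time,*

$$
b(t)=2\sum_j\sqrt{\sigma s_j}\,\cos(\Omega_jt+\vartheta_j)+o(\sqrt\sigma).\tag{9}
$$

*(iv) At this $\nu$, take an initial fluctuation $(x,y,u)=\sqrt\sigma\,\xi$ whose critical components $z_j(\xi)$ are all nonzero. For small $\sigma$ it converges to the torus, with asymptotic phases*

$$
\vartheta_j=\arg z_j(\xi)+\Phi_j\big(|z_1(\xi)|,\dots,|z_n(\xi)|\big)+o(1),\tag{10}
$$

*where $\Phi$ does not depend on $\sigma$.*

Part (iv) shows that the oscillation starts without a preparation pulse. Suppose $\xi$ is random and, given the moduli $|z_j(\xi)|>0$, the initial mode phases are independent and uniform. By Eq. (10) and dominated convergence, the distribution of $\vartheta$ tends to the uniform measure on $\mathbb T^n$. This is the $n$-dimensional counterpart of the random time phases measured in Ref. [5].

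The tori are normally hyperbolic, so each persists under sufficiently small changes of the gain, the relaxation times and the profile [20]. Frequency locking on the torus remains possible. By part (ii), it occupies a vanishing fraction of the parameters near threshold.

## Discussions

Within Eq. (1), the rank of a CTQC is a design parameter whose largest value grows linearly with the gain. The apparatus of Ref. [5] begins to oscillate at $\alpha\approx9.57$ rad/s, which is at least $\alpha_c$ by Theorem 2(b). Its two-frequency example uses $\alpha\approx159.62$ rad/s, more than $16\alpha_c$. If the model applies, that same gain can support rank 16 in a suitably shaped field. The frequencies and, near threshold, their relative amplitudes can be chosen, which is useful for a multimode maser.

These are predictions for the mean-field equations, and we report no experiment or simulation. Like Eq. (1) itself, they omit atomic diffusion and feedback delay. The constructed states have small amplitude, and we have not estimated the allowed range of $\sigma$ or the time $T_*$. Two questions remain open: the sharp constant in Eq. (3), and whether secondary instabilities give high rank in an exactly linear gradient.

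## References

1. F. Wilczek, Phys. Rev. Lett. **109**, 160401 (2012).
2. H. Watanabe and M. Oshikawa, Phys. Rev. Lett. **114**, 251603 (2015).
3. F. Iemini et al., Phys. Rev. Lett. **121**, 035301 (2018).
4. P. Kongkhambut et al., Science **377**, 670 (2022).
5. Y. Huang et al., Nat. Commun. **16**, 9375 (2025); arXiv:2411.19561.
6. T. Wang et al., arXiv:2302.05264.
7. T. Wang, Z. Luo, S. Zhang and Z. Yu, arXiv:2410.20090.
8. X. Wang, H. Lu, H. Wang, Z. Luo and W. Zheng, arXiv:2510.13218.
9. L. M. Ellis et al., arXiv:2609.11383.
10. A. Patra, B. L. Altshuler and E. A. Yuzbashyan, arXiv:1811.01515.
11. K. Shen, X. Hu and F. Wang, arXiv:2605.25667.
12. R. E. Stoner et al., Phys. Rev. Lett. **77**, 3971 (1996).
13. M. Suefke et al., Nat. Phys. **13**, 568 (2017).
14. *Multi-mode masers of thermally polarized nuclear spins in solution NMR*, arXiv:2404.03562.
15. W. E. Lamb, Phys. Rev. **134**, A1429 (1964).
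16. D. Ruelle and F. Takens, Commun. Math. Phys. **20**, 167 (1971).
17. H. W. Broer, G. B. Huitema and M. B. Sevryuk, *Quasi-Periodic Motions in Families of Dynamical Systems* (Springer, 1996).
18. R. M. Foster, Bell Syst. Tech. J. **3**, 259 (1924).
19. R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics* (Springer, 1997), Ch. V.
20. P. W. Bates, K. Lu and C. Zeng, Mem. Amer. Math. Soc. **135**, no. 645 (1998).
21. M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems* (Springer, 2011), Chs. 2–3; D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Ch. 6.
22. M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds* (Springer, 1977); N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971).
23. J. Moser, Ann. Scuola Norm. Sup. Pisa **20**, 499 (1966); see also R. Feola, F. Giuliani, R. Montalto and M. Procesi, J. Funct. Anal. **276**, 932 (2019).
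24. B. S. Goh, Am. Nat. **111**, 135 (1977).

**Data availability.** No data were generated.

## Supplementary Information

### Note 1. The saturation matrix

Let $w$ be critical, and assume $k\cdot\Omega\ne0$ for $0<|k|_1\le4$. The only resonant monomials of degree two or three in $\dot z_j$ are then $z_j|z_k|^2$, which gives the form (6).

Write $h_j=h(i\Omega_j)$ and $h_{-j}=\bar h_j$. Normalize each critical eigenvector to have $b=1$, so that its $x$ component is $h_j$. At first order,

$$
b_1=\sum_j z_j+\text{c.c.},\qquad x_1=\sum_j h_jz_j+\text{c.c.},\qquad u_1=0.
$$

At second order only $u$ is forced, and $(\partial_t+\Gamma_1)u_2=b_1x_1$ with $z_j\propto e^{i\Omega_jt}$. The third-order forcing is $(-b_1u_2,0,0)$. The coefficient $q_{jk}$ of $z_j|z_k|^2$ in $b_1u_2$ is given by

$$
\begin{aligned}
\Gamma_1q_{jj}&=h_j+\bar h_j+G_1(2\Omega_j)h_j,\\
\Gamma_1q_{jk}&=h_k+\bar h_k+\sum_\pm G_1(\Omega_j\pm\Omega_k)(h_j+h_{\pm k})\qquad(k\ne j).
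\end{aligned}
$$

The resolvent of the linear part, applied to a forcing $(F,0,0)$, gives $b=D(\lambda)^{-1}\int whF\,d\omega$. Its residue at $i\Omega_j$ is the projection onto mode $j$. Hence

$$
c_{jk}=\frac1{D'(i\Omega_j)}\int wh_jq_{jk}\,d\omega.\tag{S1}
$$

For two distinct arguments, with corresponding values $p$ and $\tilde p$, partial fractions give

$$
h\tilde h=\frac{\tilde p\,h-p\,\tilde h}{\tilde p^2-p^2}.
$$

At every zero of $D$ we have $\int wh\,d\omega=1$. Integrating the identity, and taking its confluent limit for equal arguments, yields the sum rule

$$
\int wh_jh_m\,d\omega=\frac{1}{2\Gamma+i(\Omega_j+\Omega_m)}+\frac{D'(i\Omega_j)}2\,\delta_{jm},\tag{S2}
$$

where $m\in\{\pm1,\dots,\pm n\}$ and $\Omega_{-k}=-\Omega_k$. Substituting (S2) into (S1) gives Eq. (7).

### Note 2. An admissible density for Theorem 1(a)

**Placing the modes.** Take parameters $p_j$ near $\Gamma+i\Omega_j$ and define

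$$
B(p)=\prod_j\frac{(p-p_j)(p-\bar p_j)}{(p+p_j)(p+\bar p_j)}.
$$

Then $|B|<1$ for $\operatorname{Re}p>0$, and $B(i\omega)=e^{-2i\Theta(\omega)}$. Here $\Theta$ is as in Eq. (8), with $\operatorname{Re}p_j$ and $\operatorname{Im}p_j$ in place of $\Gamma$ and $\Omega_j$.

On $[0,\infty)$, $\Theta$ increases from $0$ to $n\pi$ with positive derivative. The $2n$ zeros of $1+B$ are therefore the simple zeros $\pm i\omega_k$, and they depend smoothly on the parameters. On the imaginary axis, $(1-B)/(1+B)=i\tan\Theta$. Its partial-fraction expansion is

$$
\frac{1-B}{1+B}=\sum_km_k\frac p{p^2+\omega_k^2},\qquad m_k=\frac2{\Theta'(\omega_k)}>0.
$$

Expansion at infinity gives $\sum_km_k=2\sum_j\operatorname{Re}p_j$.

The measure $\sum_km_k\delta_{\omega_k}$ thus has $D=2B/(1+B)$. At $p_j=\Gamma+i\Omega_j$ it is critical, its mass is $2n\Gamma=n\alpha_cP_0$, and

$$
\beta_j=\prod_{\nu\in\mathcal N_j}\left(1+\frac{2\Gamma}{i(\Omega_j-\nu)}\right).
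$$

**Coexistence.** Put $K(v)=2\Gamma/|v|$. Since $\Gamma_1\le2\Gamma$, both $|G|$ and $|G_1|$ are at most $K$. Condition (2) says that $\sum_{\nu\in\mathcal N_j}K(\Omega_j-\nu)\le0.4$. Hence $|\beta_j-1|\le e^{0.4}-1<0.5$, and Eq. (7) gives

$$
\begin{aligned}
|2\Gamma_1c_{jj}-2|&\le0.5+(1.5\cdot1.4+1)\,K(2\Omega_j),\\
|2\Gamma_1c_{jk}|&\le(1.5\cdot1.4+1.6)\sum_\pm K(\Omega_j\pm\Omega_k).
\end{aligned}
$$

The second bound is symmetric in $j,k$. Every absolute row sum and column sum of $2\Gamma_1c-2\cdot\mathbb 1$ is therefore at most $0.5+3.7\cdot0.4=1.98$. By the Schur test, $\|\Gamma_1c-\mathbb 1\|<1$. It follows that $C+C^{\mathsf T}>0$.

**Smoothing at the given gain.** Replace each point mass by a smooth bump of width $\delta$. Spread the remaining mass $\alpha P_0-\sum_km_k>0$ uniformly over $[\omega_*,1/\delta]$, with $0<\omega_*<\omega_1$ fixed. The resulting density is smooth and positive on this band, and its mass is $\alpha P_0$.

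On $\operatorname{Re}\lambda\ge-\Gamma/2$, the uniform background contributes $O(\delta\log(1/\delta))$ to $D$. So as $\delta\to0$, $D$ and its first derivatives in the parameters converge uniformly there to those of the discrete measure.

At $\delta=0$, the map $(p_j)_j\mapsto(D(i\Omega_j))_j$ vanishes at $p_j=\Gamma+i\Omega_j$. Differentiating the identity $D(p_j-\Gamma)=0$ shows that its derivative there is $-\operatorname{diag}D'(i\Omega_j)$, which is invertible. For small $\delta$, the implicit function theorem gives nearby parameters with $D(i\Omega_j)=0$ for all $j$.

Rouché's theorem shows that these zeros are simple and that $\operatorname{Re}\lambda\ge-\Gamma/2$ contains no others apart from their conjugates. The $\beta_j$ converge, so $C+C^{\mathsf T}$ remains positive definite. The density is admissible. ∎

### Note 3. An admissible density for Theorem 1(b)

Let $E(p)=1-\int w\,p/(p^2+\omega^2)\,d\omega$. This function is independent of $\Gamma$, and $D(\lambda)=E(\lambda+\Gamma)$. For $\nu>0$ away from the band edges, its boundary value is

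$$
E(i\nu)=1-\frac\pi2w(\nu)+i\,\mathrm{PV}\!\int\frac{\nu\,w(\omega)}{\nu^2-\omega^2}\,d\omega.\tag{S3}
$$

**Zeros on the boundary.** Choose $0<\eta<1$ with $1/(1-\eta)<1+\varepsilon$. Let $\psi$ be smooth and even, with $0\le\psi\le1$, $\{\psi=1\}=[-1,1]$ and support in $[-2,2]$. Define skewed plateaus

$$
\psi_j(\omega)=\begin{cases}\psi\big((\omega-\Omega_j)/\delta\big),&\omega\ge\Omega_j,\\[2pt] \psi\big((\omega-\Omega_j)/(\delta e^{t_j})\big),&\omega\le\Omega_j.\end{cases}
$$

Set $w^0=\frac2\pi\big(1-\eta+\eta\sum_j\psi_j\big)$ on $\mathcal B$, and $w^0=0$ elsewhere. For bounded $t_j$ and small $\delta$, the plateaus have disjoint supports inside $\mathcal B$. Then $\operatorname{Re}E(i\Omega_j)=0$.

Frullani's integral gives $\mathrm{PV}\!\int\psi_j/(\Omega_j-\omega)\,d\omega=t_j$. Therefore

$$
\operatorname{Im}E(i\Omega_j)=A_j+\frac\eta\pi t_j+O(\delta).
$$

The constant $A_j$ comes from the uniform part, and the error is $O(\delta)$ in $C^1$ on bounded sets of $t$. For small $\delta$ we can thus solve $E(i\Omega_j)=0$ for all $j$. Fix such $\delta$ and $t$.

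**No other zeros.** The function $f=1-\frac\pi2w^0$ is nonnegative and vanishes exactly on the intervals $J_j=\{\psi_j=1\}$. For $\operatorname{Re}p>0$,

$$
E(p)=\frac2\pi\int_0^\infty f(\omega)\frac p{p^2+\omega^2}\,d\omega,
$$

so $\operatorname{Re}E>0$ there. By (S3), zeros on the imaginary axis can lie only in $\pm iJ_j$. The function $E$ continues analytically across the interior of $iJ_j$, where

$$
E'(i\nu)=\frac1\pi\int_0^\infty f(\omega)\left[\frac1{(\nu-\omega)^2}+\frac1{(\nu+\omega)^2}\right]d\omega>0.
$$

So $\operatorname{Im}E(i\nu)$ increases strictly on $J_j$, and $i\Omega_j$ is the only zero in $iJ_j$.

On the closed half-plane, $E$ is continuous except at $\pm i\omega_\pm$, where $|E|\to\infty$. Also $E\to1$ at infinity. Hence $|E|$ is bounded below outside small discs around the simple zeros $\pm i\Omega_j$.

**Finite relaxation.** Consider smooth perturbations $\varphi$ of $w^0$, supported inside $\mathcal B$ and constant near each $\Omega_j$. The change they make in $E$ is bounded on the half-plane and continues analytically to small discs around $\pm i\Omega_j$.

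The real-linear map from $\varphi$ to the change in $(E(i\Omega_j))_j$ is onto $\mathbb C^n$. Indeed, by (S3) the values $\varphi(\Omega_j)$ set the real parts. Functions vanishing near every $\Omega_j$ then adjust the imaginary parts, because the functions $1/(\Omega_j^2-\omega^2)$ are linearly independent on every interval.

Choose $\varphi_1,\dots,\varphi_{2n}$ whose images form a real basis, and put $w=w^0+\sum_la_l\varphi_l$. The conditions $E(\Gamma+i\Omega_j)=0$ are linear in $a$. For small $\Gamma$ they have a solution $a=O(\Gamma)$. By the lower bound on $|E|$ and Rouché's theorem, $w$ is critical.

As $\Gamma\to0$, $D'(i\Omega_j)$ tends to the positive number $E'(i\Omega_j)$ computed for $w^0$. All values of $G$ and $G_1$ in Eq. (7) are $O(\Gamma)$. Thus, uniformly in $0<\Gamma_1\le2\Gamma$,

$$
2\Gamma\Gamma_1c\longrightarrow\operatorname{diag}\big(1/E'(i\Omega_j)\big)>0 .
$$

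So $w$ is admissible for small $\Gamma$, with gain $\alpha=\int w\,d\omega/P_0$. Finally,

$$
\frac{\max\omega'}{\min\omega'}=\frac{\max w}{\min w}\longrightarrow\frac1{1-\eta}<1+\varepsilon .
$$

This strict inequality survives the small change of $w$ made in Theorem 3. ∎

### Note 4. Proof of Theorem 3

We use three standard results.

- **Centre manifolds [21].** Consider a smooth family of vector fields on a Hilbert space, with an equilibrium whose linear part is bounded. Suppose that at one parameter value it has finitely many simple imaginary eigenvalues and the remaining spectrum lies strictly to the left. Then there is a local centre manifold of any prescribed finite smoothness, jointly in the parameters. Solutions staying near the equilibrium approach solutions on it at a uniform exponential rate.
- **Normal hyperbolicity [22].** Suppose a map has an invariant torus that contracts normal directions exponentially and acts on itself by rotation. The torus persists under $C^R$-small perturbations and is $C^R$-close to the original, also as a function of parameters. Its stable fibres, which define the asymptotic phase, vary continuously.
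- **The Arnold–Moser theorem [23].** Fix $\ell>n-1$, and let $\mathcal D_\kappa$ be the set of Diophantine vectors with constants $\kappa,\ell$. There is $R=R(n,\ell)$ with the following property. If $\Omega'\in\mathcal D_\kappa$ and $f$ is sufficiently small in $C^R$, there are a constant vector $a$ and a diffeomorphism $H$ such that $\theta=H(\vartheta)$ turns $\dot\theta=\Omega'+a+f(\theta)$ into $\dot\vartheta=\Omega'$. Moreover $H\to\mathrm{id}$ in $C^1$ as $f\to0$, uniformly on $\mathcal D_\kappa$.

We take $\ell$ to be a Diophantine exponent of $\Omega$.

**Step 1: the family.** As rational functions of $\omega^2$, the $h_j$ and $\bar h_j$ have distinct poles. Hence $1$, $\operatorname{Re}h_j$ and $\operatorname{Im}h_j$ are linearly independent on $\mathcal B$. We can therefore choose smooth $\varphi_1,\dots,\varphi_{2n}$ of zero integral such that $a\mapsto(\sum_la_l\int\varphi_lh_j\,d\omega)_j$ is an isomorphism from $\mathbb R^{2n}$ to $\mathbb C^n$.

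For $\lambda$ near $i\Omega$, the linear equations $D(\lambda_j)=0$ determine a smooth family $w_\lambda=w+\sum_la_l(\lambda)\varphi_l$. These densities are positive and have the same mass as $w$. Since $D\to1$ at infinity, the remaining spectrum stays uniformly in the left half-plane.

Equation (4) is a bounded quadratic vector field on $L^2(\mathcal B;\mathbb R^3)$. Centre-manifold reduction and the cubic normal form give Eq. (6), with as many derivatives as we need. Choose $V$ so small that it contains no resonance of order at most four and $C(\nu)+C(\nu)^{\mathsf T}>0$ throughout $V$.

**Step 2: the torus.** Put $z_j=\sqrt{\sigma I_j}\,e^{i\theta_j}$, $\tau=\sigma t$ and $\hat\nu=\nu/\sigma$. With $c$ evaluated at $\lambda=i\nu$,

$$
\begin{aligned}
\frac{dI_j}{d\tau}&=2I_j\sum_kC_{jk}(s_k-I_k)+O(\sigma^{1/2}),\\
\frac{d\theta_j}{d\tau}&=\hat\nu_j-\sum_k(\operatorname{Im}c_{jk})I_k+O(\sigma^{1/2}).
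\end{aligned}\tag{S4}
$$

On compact subsets of $\{I_j>0\}$, the error bounds hold in $C^{R+1}$ with respect to $(I,\theta,\nu)$.

First drop the errors. Volterra's function [24], $W=\sum_j(I_j-s_j\log I_j)$, satisfies

$$
\frac{dW}{d\tau}=-2(I-s)^{\mathsf T}C(I-s).
$$

It is proper on the positive orthant and has a nondegenerate minimum at $s$. So every positive solution converges exponentially to $I=s$, and the torus $I=s$ is normally attracting.

The large constant $\hat\nu$ does not spoil the perturbation argument. Substitute $\theta=\hat\nu\tau+\phi$ and apply Gronwall's inequality on $0\le\tau\le1$. The time-one maps with and without the errors then differ by $O(\sigma^{1/2})$ in $C^R$, jointly in $(I,\theta,\hat\nu)$. The truncated maps are indexed by $\nu\in V$ and the rotation $\hat\nu$ modulo $2\pi$, so they form a compact family. Persistence therefore holds uniformly.

We obtain an attracting torus $I=s+o(1)$, where the error is small in $C^R$ with respect to $(\theta,\hat\nu)$. By local uniqueness, the torus is invariant under the flow. Since the centre manifold attracts, this proves (i).

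In the original time, the motion on the torus is $\dot\theta=\nu+f_\nu(\theta)$. Using $\partial_\nu=\sigma^{-1}\partial_{\hat\nu}$, we have

$$
\|f_\nu\|_{C^R}=O(\sigma),\qquad \sup|\partial_\nu f_\nu|=o(1).\tag{S5}
$$

**Step 3: exact quasi-periodicity.** We need a comparison formula. Suppose $H$ conjugates a field $X$ to the constant $\Omega'$, and another field $\tilde X$ has an orbit with mean velocity $\tilde\Omega$. Writing that orbit in the coordinate $\vartheta$ gives

$$
\tilde\Omega-\Omega'=\big\langle(DH)^{-1}(\tilde X-X)\big\rangle,\tag{S6}
$$

where the brackets denote its time average.

Fix $\kappa$. Take $\Omega'\in\mathcal D_\kappa\cap V$ at distance at least $M\sigma$ from $\partial V$, with $M$ a large constant. Let $a(\nu)$ be the Arnold–Moser constant for $f_\nu$. Time averaging gives $|a(\nu)|\le\sup|f_\nu|=O(\sigma)$.

Apply (S6) to the fields $\Omega'+a(\nu)+f_\nu$ at two values of $\nu$. Both have mean velocity $\Omega'$, so (S5) gives $|\Delta a|\le o(1)|\Delta\nu|$. Thus $\nu\mapsto\Omega'+a(\nu)$ is a contraction of $V$ into itself. At its fixed point $\nu(\Omega')$, the motion on the torus is conjugate to rotation by $\Omega'$.

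Since $I=s+o(1)$ and $H=\mathrm{id}+o(1)$, Eq. (6) gives Eq. (9) with frequencies $\Omega'$. In particular, all $n$ spectral lines are present for small $\sigma$. Taking $\Omega'=\Omega$ proves (iii).

Next apply (S6) to the fields $\nu+f_\nu$ at two such fixed points. This gives $|\Delta\Omega'-\Delta\nu|\le o(1)|\Delta\nu|$. So $\Omega'\mapsto\nu(\Omega')$ is bi-Lipschitz with constants tending to one, and the measure of its image tends to $|\mathcal D_\kappa\cap V|$. As $\kappa\to0$, this measure tends to $|V|$. This proves (ii).

**Step 4: growth from fluctuations.** Cut off the nonlinearity outside a fixed small neighbourhood of the normal state. The solution from $\sqrt\sigma\,\xi$ approaches a solution on the centre manifold with error $O(\sqrt\sigma\,e^{-\mu t})$, where $\mu>0$ is independent of $\sigma$. Over any fixed time, both solutions follow the linear flow up to $o(\sqrt\sigma)$. Taking this time large shows that the second solution starts at $z=\sqrt\sigma\,[z(\xi)+o(1)]$.

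The truncated system (S4) carries $I_j(0)=|z_j(\xi)|^2>0$ into any neighbourhood of $s$ within a finite time $\tau$. The full system follows it up to $o(1)$ and enters the basin of the torus. The solution remains of size $O(\sqrt\sigma)$, so the cut-off never acts.

For the truncated system, the asymptotic phase is $\theta(0)+\Phi$, where

$$
\Phi=-\int_0^\infty(\operatorname{Im}c)\,[I(\tau)-s]\,d\tau
$$

depends only on $I(0)$. Continuity of the stable fibres, together with $H\to\mathrm{id}$ and $\nu\to\Omega$, gives Eq. (10). This proves (iv). ∎

Notes 2 and 3, combined with Theorem 3(iii), prove Theorem 1.

### Note 5. Proof of Theorem 2

We work in $L^2(\rho)$, where the constant vector $\mathbf e=\hat x$ has unit norm.

**(a)** The torques preserve $\|\mathbf P\|$. Using $2P_0P_z\le P_0^2+P_z^2$ and $\Gamma_1\le2\Gamma$, we obtain

$$
\frac d{dt}\|\mathbf P\|^2\le\Gamma_1\big(P_0^2-\|\mathbf P\|^2\big).
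$$

On an invariant torus, the left side vanishes where $\|\mathbf P\|$ is largest. Hence $\|\mathbf P\|\le P_0$ on the whole torus.

Along a solution, the variational equation is

$$
\dot{\mathbf v}=A(t)\mathbf v-\operatorname{diag}(\Gamma,\Gamma,\Gamma_1)\mathbf v+\alpha\langle\mathbf e,\mathbf v\rangle\mathbf f,\qquad \mathbf f=(P_z,0,-P_x).
$$

Here $A(t)$ is skew-adjoint and $\|\mathbf f\|\le P_0$.

The $n$ vectors $\partial\mathbf P/\partial\vartheta_j$ solve this equation. Their Gram determinant $\mathcal G(t)$ is bounded above and away from zero, because the torus is compact and embedded. Let $\Pi$ be the orthogonal projection onto their span. Liouville's formula gives

$$
\frac12\frac d{dt}\log\mathcal G\le-n\min(\Gamma,\Gamma_1)+\alpha\langle\Pi\mathbf e,\Pi\mathbf f\rangle\le-n\min(\Gamma,\Gamma_1)+\alpha P_0.
$$

The left side has time average zero. Therefore $n\le\alpha P_0\max(T_1,T_2)$.

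**(b)** At the normal state, the longitudinal component decouples and decays. The transverse linearization is $A-\Gamma+\alpha P_0\,\mathbf e\langle\mathbf e,\cdot\rangle$, with $A$ skew-adjoint. Restrict it to a $2n$-dimensional invariant subspace belonging to the given eigenvalues. The real part of its trace is nonnegative, and it is at most $-2n\Gamma+\alpha P_0$. Hence $\alpha\ge2n\Gamma/P_0=n\alpha_c$. ∎
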